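\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,geometry}

\newtheorem{theorem}{Theorem}
\newtheorem*{corollary*}{Corollary}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\TT}{\mathbb{T}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}
\newcommand{\leb}{\operatorname{Leb}}
\newcommand{\diff}{\operatorname{Diff}}
\newcommand{\id}{\operatorname{Id}}
\newcommand{\inte}{\operatorname{Int}}

\begin{document}
\title{Robust transitivity of Kan's examples and of diffeomorphisms with many intermingled basins}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
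We prove that a Kan example on $\TT^3$ is $C^1$-robustly transitive if and only if it reverses the orientation of its fibers. All these maps satisfy the dichotomy under perturbation that Cheng, Gan and Shi found for one family. Along the way we show that every Kan example on $\TT^2\times[0,1]$ is topologically mixing. We then construct, for all $k\geq2$ and $m\geq1$, a robustly transitive diffeomorphism of $\TT^3$ with exactly $k$ intermingled basins and $m$ cyclically permuted mixing pieces. On $\TT^4$ we obtain robustly transitive diffeomorphisms with infinitely many intermingled basins, and others with no physical measure.
\end{abstract}

\section{Introduction}

Let $f$ be a diffeomorphism of a compact manifold $M$. The \emph{basin} $B(\mu)$ of an invariant probability $\mu$ is the set of points $X$ such that $\frac1n\sum_{i<n}\delta_{f^i(X)}\to\mu$, and $\mu$ is \emph{physical} if $\leb(B(\mu))>0$. Several physical measures have \emph{intermingled basins} if each basin meets every nonempty open set in positive volume. A transitive $C^2$ Anosov diffeomorphism has one physical measure and is topologically mixing. This paper asks how much of that survives if one only assumes that $f$ is \emph{robustly transitive}, that is, transitive together with all $C^1$-close diffeomorphisms.

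Kan \cite{K} found two intermingled basins on the annulus and on $\TT^2\times[0,1]$. Larger numbers were obtained on $\TT^2\times\mathbb{S}^2$ by Melbourne and Windsor \cite{MW} and by Dolgopyat, Viana and Yang \cite{DVY}. Bonatti and Potrie \cite{BP} obtained any finite or countable number on $\TT^3$, including topologically mixing examples. These results do not assert robust transitivity.

Cheng, Gan and Shi \cite{CGS} inserted blenders into a Kan example on $\TT^3$ and obtained a family of robustly transitive diffeomorphisms which have two intermingled basins and are not mixing. They also showed that a perturbation either keeps two intermingled basins, or has one physical measure and is robustly mixing.

Later work treated manifolds with boundary. Gan and Shi \cite{GS} proved $C^2$-robust mixing for Kan's endomorphism. On $\TT^2\times[0,1]$, Xia \cite{X} proved transitivity under an arithmetic condition. Li, Shi and Xia \cite{LSX} removed it, and obtained transitivity of all boundary preserving $C^2$ diffeomorphisms in a $C^1$-neighborhood. On closed manifolds, Crovisier and Potrie \cite{CP} showed that a $C^1$-open and dense set of partially hyperbolic diffeomorphisms with one-dimensional center consists of maps that are robustly mixing or have a trapping region. The transitive Kan examples on $\TT^3$ lie outside that set.

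We use the following class from \cite{BDV,CGS}. Here $\diff^{1+}$ denotes the diffeomorphisms with H\"older derivative.

\begin{definition}
Let $M$ be $\TT^2\times[0,1]$ or $\TT^3=\TT^2\times\RR/2\ZZ$, and let $A$ be a hyperbolic automorphism of $\TT^2$ with spectral radius $\lambda$. A skew product $K(x,\theta)=(Ax,\phi_x(\theta))$ in $\diff^{1+}(M)$ is a \emph{Kan example} if:
\begin{itemize}
\item[(K1)] every $\phi_x$ fixes $0$ and $1$;
\item[(K2)] $A$ has fixed points $r,s$ such that $0$ and $1$ are the only periodic points of $\phi_r$ and of $\phi_s$; the map $\phi_r$ has a hyperbolic sink at $0$ and a hyperbolic source at $1$, and for $\phi_s$ the roles are exchanged;
\item[(K3)] $\lambda^{-1}<|\phi_x'(\theta)|<\lambda$ everywhere;
\item[(K4)] $\int\log|\phi_x'(0)|\,dx<0$ and $\int\log|\phi_x'(1)|\,dx<0$.
\end{itemize}
\end{definition}

\begin{definition}
A diffeomorphism $f$ has \emph{period} $m$ if it cyclically permutes $m$ disjoint open sets with dense union, and $f^m$ is topologically mixing on each of them.
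\end{definition}

A map of period $m\geq2$ is not mixing. Our first result says that the conclusions of \cite{CGS} need no special construction.

\begin{theorem}\label{t:all}
For a Kan example $K$ on $\TT^3$ the following are equivalent:
\begin{enumerate}
\item $K$ reverses the orientation of the fibers;
\item $K$ is transitive;
\item $K$ is $C^1$-robustly transitive.
\end{enumerate}
In that case $K$ has period two, and it has a $C^1$-neighborhood $\cU$ such that every $g\in\cU\cap\diff^{1+}(\TT^3)$
\begin{itemize}
\item either has exactly two physical measures, with intermingled basins,
\item or has a unique physical measure and is $C^1$-robustly topologically mixing.
\end{itemize}
\end{theorem}

\begin{remark}
Let $a$ be a trigonometric polynomial on $\TT^2$ with zero mean and $a(r)<0<a(s)$. For small $t>0$,
\[
K_t(x,\theta)=\big(Ax,\,-\theta-t\,a(x)\sin\pi\theta\big)
\]
is a Kan example, (K4) being Jensen's inequality. So the main theorem of \cite{CGS} holds for this explicit analytic arc issuing from $A\times(-\id)$.
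\end{remark}

The first step of the proof has the following consequence.

\begin{theorem}\label{t:mix}
Every $C^{1+}$ skew product of $\TT^2\times[0,1]$ satisfying {\rm(K1)--(K3)} is topologically mixing.
\end{theorem}

\begin{remark}
Li and Xia \cite[Section 1]{LX} report a gap in an earlier proof of mixing for Kan-type skew products, due to Zhang, and record the question as open.
\end{remark}

Next we show that robust transitivity bounds neither the number of basins nor the period. Both are equal to two in \cite{CGS}.

\begin{theorem}\label{t:many}
For all $k\geq2$ and $m\geq1$ there is $f\in\diff^\infty(\TT^3)$, partially hyperbolic with splitting $E^{cs}\oplus E^u$, such that:
\begin{enumerate}
\item $f$ is $C^1$-robustly transitive and has period $m$;
\item $f$ has exactly $k$ physical measures. They are hyperbolic, and their basins are intermingled and cover almost every point.
\end{enumerate}
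Moreover, every $g\in\diff^{1+}(\TT^3)$ that is $C^1$-close to $f$ has at most $k$ physical measures. Their basins cover almost every point, and they are intermingled if there is more than one.
\end{theorem}

\begin{remark}
For $k\geq3$ such a map cannot be a partially hyperbolic skew product with circle center leaves, by the work of Ures and V\'asquez \cite{UV}.
\end{remark}

In higher dimensions, typical orbits of a robustly transitive map can follow any prescribed system.

\begin{theorem}\label{t:univ}
Let $\psi$ be a $C^\infty$ diffeomorphism of a closed connected manifold $L$, and let $m\geq1$. There are a partially hyperbolic, $C^1$-robustly transitive $f\in\diff^\infty(\TT^3\times L)$ of period $m$ and a measurable map $\Pi:\TT^3\times L\to L$ such that:
\begin{enumerate}
\item for almost every $X$, the $L$-coordinate of $f^n(X)$ equals $\psi^n(\Pi(X))$ for all large $n$;
\item for every nonempty open set $U$ and every Borel set $E\subset L$, one has $\leb(U\cap\Pi^{-1}(E))>0$ if and only if $\leb(E)>0$.
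\end{enumerate}
\end{theorem}

\begin{corollary*}
For every $m\geq1$ there is a $C^1$-robustly transitive $f\in\diff^\infty(\TT^4)$ of period $m$ with infinitely many hyperbolic physical measures, whose basins are intermingled and cover almost every point. There is also one with no physical measure.
\end{corollary*}

We do not know whether a robustly transitive diffeomorphism of $\TT^3$ can have infinitely many intermingled basins.

The proofs use several known ideas. Linearizing near the boundary and exploiting the arithmetic of the multipliers is the method of \cite{GS,X,LSX}. We add control of the exact time and of the derivative, which reveals a blender, in the sense of Bonatti and D\'iaz \cite{BD}, inside every Kan example. Li and Turaev \cite{LT} found blenders near heterodimensional cycles for a related reason. The cohomological argument in Lemma~\ref{l:tau} is familiar from real extensions of Anosov maps \cite{NiP}, and the passage to $C^1$ perturbations follows Pujals and Sambarino \cite{PS}. The examples combine blenders built from finitely many fiber maps, as in \cite{NP}, a volume argument in the spirit of \cite{BV}, and the device of \cite{BP} of opening holes in invariant tori.

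\medskip
\noindent\emph{Outline of the paper}: Section~\ref{s:pre} collects background. Theorems~\ref{t:all} and~\ref{t:mix} are proved in Section~\ref{s:kan}. The examples are built in Section~\ref{s:con} and studied in Section~\ref{s:pf}. These last two sections do not depend on Section~\ref{s:kan}.

\section{Preliminaries}\label{s:pre}

Points of $\TT^2$ are written in lower case and points of the total space in upper case. We write $W^s_t(x)$, $W^u_t(x)$ for the open stable and unstable segments of radius $t$ of $A$, and $W^{ss}_t(X)$, $W^{uu}_t(X)$ for the open arcs of radius $t$ in the strong leaves.

\subsection{Physical measures of mostly contracting systems}

Let $g\in\diff^{1+}(M)$ have a dominated splitting $E^{cs}\oplus E^u$ with $E^u$ one-dimensional and uniformly expanded. Its strong unstable foliation is absolutely continuous. A union of leaves is called \emph{$u$-saturated}. The map $g$ is \emph{mostly contracting} if every strong unstable arc has a subset of positive length on which $\limsup\frac1n\log\|Dg^n|_{E^{cs}}\|<0$.

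\begin{proposition}[\cite{BV,DVY}; see also {\cite[Chapter 11]{BDV}}]\label{p:mc}
Let $g$ be mostly contracting.
\begin{enumerate}
\item There are finitely many physical measures. They are hyperbolic, and their basins cover almost every point.
\item Their supports are $u$-saturated and pairwise disjoint. Every nonempty compact invariant $u$-saturated set contains one of these supports.
\item For each physical measure $\mu$ there is a nonempty open set $O$ such that $W^{uu}_1(X)\cap B(\mu)$ has positive length for all $X\in O$.
\end{enumerate}
\end{proposition}

The last item comes from the absolute continuity of the Pesin stable lamination of $\mu$.

\begin{lemma}\label{l:inter}
If $g$ is mostly contracting and transitive, then the basin of each physical measure meets every nonempty open set in positive volume.
\end{lemma}

\begin{proof}
Given $U$, take a nonempty open $U'$ and $\delta>0$ with $W^{uu}_\delta(X)\subset U$ for $X\in U'$. There are arbitrarily large $n$ for which the open set $U'\cap g^{-n}(O)$ is nonempty. For $X$ in this set, $g^n(W^{uu}_\delta(X))\supset W^{uu}_1(g^nX)$, so $W^{uu}_\delta(X)\cap B(\mu)$ has positive length. Absolute continuity concludes.
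\end{proof}

\subsection{Persistence of invariant fibers}

\begin{lemma}[{\cite[Theorem 4.1]{HPS}}]\label{l:hps}
Let $N$ be a closed manifold and $Aq=q$. Suppose that a diffeomorphism $f$ of $\TT^2\times N$ equals $A\times h$ over a neighborhood of the closure of $W^s_1(q)\cup W^u_1(q)$, where $\|Dh^{\pm1}\|<\lambda$. Then every $g$ that is $C^1$-close to $f$ has an invariant submanifold $N_{q,g}$ that is $C^1$-close to $\{q\}\times N$. Its local stable and unstable manifolds are $C^1$-close to $W^s_1(q)\times N$ and $W^u_1(q)\times N$. They are topological interval bundles over $N_{q,g}$, and points in one fiber are forward, respectively backward, asymptotic.
\end{lemma}

For a Kan example on $\TT^3$, put $T_i=\TT^2\times\{i\}$, $R_i=(r,i)$ and $S_i=(s,i)$ for $i=0,1$. Continuations of hyperbolic periodic points keep their names.

\begin{lemma}[{\cite[Sections 4.1 and 4.2]{CGS}}]\label{l:cgs}
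Let $K$ be any Kan example on $\TT^3$ and let $g$ be $C^1$-close to $K$.
\begin{enumerate}
\item $g$ is partially hyperbolic and dynamically coherent, with circle center leaves. The manifolds $W^s(R_0)$, $W^s(S_1)$, $W^u(R_1)$ and $W^u(S_0)$ are dense.
\item Every strong unstable leaf meets $W^s(R_0)\cup W^s(S_1)$.
\item If $g\in\diff^{1+}(\TT^3)$, then $g$ is mostly contracting.
\end{enumerate}
\end{lemma}

Item 1 follows from the leaf conjugacy of \cite[Theorem 7.1]{HPS}. For instance, the center-stable leaf over $W^s(r)$ is dense, and $W^s(R_0)$ is the complement in it of one strong stable leaf. Item 3 uses the $C^1$-openness theorem of Yang \cite{Y}.

\subsection{Holonomies}

Let $F(x,\theta)=(Ax,\phi_x(\theta))$ be a $C^{1+}$ skew product of $\TT^2\times[0,1]$ satisfying (K1) and (K3). Write $F^n(x,\theta)=(A^nx,\phi^n_x(\theta))$. The next lemma is standard, but we include the proof because $F$ is only $C^{1+}$.

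\begin{lemma}\label{l:hol}
For $y\in W^s(x)$, the maps $(\phi^n_y)^{-1}\circ\phi^n_x$ converge in the $C^1$ topology to a diffeomorphism $h^s_{x,y}$ of $[0,1]$. It depends $C^1$-continuously on $(x,y)$ as long as the leaf distance $d$ from $x$ to $y$ stays bounded.
\end{lemma}

\begin{proof}
Call these maps $h_n$, and take $\nu<\lambda$ with $\phi'\geq\nu^{-1}$. Then $|h_{n+1}-h_n|\leq C(\nu/\lambda)^nd$. So $h_n$ converges uniformly and $|h_n-\id|\leq C'd$. Applied to the pair $(A^jx,A^jy)$, this gives $|\phi^j_y\circ h_n-\phi^j_x|\leq C'\lambda^{-j}d$ for $j\leq n$. Now
\[
\log h_n'(\theta)=\sum_{j<n}\Big[\log\phi'_{A^jx}\big(\phi^j_x(\theta)\big)-\log\phi'_{A^jy}\big(\phi^j_y(h_n(\theta))\big)\Big].
\]
The $j$-th term converges uniformly as $n\to\infty$, and by H\"older continuity it is exponentially small in $j$. Hence $\log h_n'$ converges uniformly in $(x,y,\theta)$.
\end{proof}

Using $F^{-1}$ one gets $h^u_{x,y}$ for $y\in W^u(x)$. For $*=s,u$ these maps fix $0$ and $1$ and satisfy
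\begin{equation}\label{e:hol}
h^*_{y,z}\circ h^*_{x,y}=h^*_{x,z},\qquad \phi_y\circ h^*_{x,y}=h^*_{Ax,Ay}\circ\phi_x.
\end{equation}
The strong leaves through $(x,\theta)$ are the graphs of $y\mapsto h^*_{x,y}(\theta)$.

\section{Proof of Theorems~\ref{t:all} and~\ref{t:mix}}\label{s:kan}

\subsection{Mixing on the thickened torus}

Let $F$ be as in Theorem~\ref{t:mix}, and let $D=\TT^2\times(0,1)$. Put
\[
\varphi(x)=\log\phi_x'(0),\qquad \alpha=-\varphi(r)>0,\qquad\beta=\varphi(s)>0.
\]
A $C^{1+}$ contraction of an interval is $C^1$-linearizable. So, by (K2), there are $C^1$ diffeomorphisms $\Phi_r,\Phi_s:[0,1)\to[0,\infty)$ with derivative $1$ at $0$ such that $\Phi_r\circ\phi_r=e^{-\alpha}\Phi_r$ and $\Phi_s\circ\phi_s=e^{\beta}\Phi_s$. They give $C^1$ diffeomorphisms from $(0,1)$ onto $\RR$:
\[
\xi^+_x=\log\Phi_r\circ h^s_{x,r}\quad(x\in W^s(r)),\qquad
\xi^-_x=\log\Phi_s\circ h^u_{x,s}\quad(x\in W^u(s)).
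\]
For $w\in W^u(r)\cap W^s(s)$ let
\[
\tau(w)=\log(h^s_{w,s}\circ h^u_{r,w})'(0)=\sum_{j<0}\big(\varphi(A^jw)-\varphi(r)\big)+\sum_{j\geq0}\big(\varphi(A^jw)-\varphi(s)\big).
\]

\begin{lemma}\label{l:tau}
The values of $\tau$ are dense in $\RR$.
\end{lemma}

\begin{proof}
Let $\mathcal T$ be their closure, and let $\Sigma=\{c:\mathcal T+c\subset\mathcal T\}$. This is a closed semigroup. It contains $\pm(\alpha+\beta)$, because $\tau(Aw)=\tau(w)+\alpha+\beta$. A nonempty closed subsemigroup of the circle $\RR/(\alpha+\beta)\ZZ$ is a group, so $\Sigma$ is a closed subgroup of $\RR$. It suffices to exclude that $\Sigma=d\ZZ$ with $d>0$.

We use the following consequence of exponential shadowing and H\"older continuity. If a backward and a forward half-orbit are joined with a small jump, then the sum of the absolute differences between the values of $\varphi$ along this pseudo-orbit and along its shadowing orbit is small.

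For $v\in W^u(r)\cap W^s(r)$ put $\sigma(v)=\sum_{j\in\ZZ}(\varphi(A^jv)-\varphi(r))$. Join the orbit of $v$ up to time $n$ to the orbit of $w$ from time $-n$ on. This gives heteroclinic points $w_n\to w$ with $\tau(w_n)\to\tau(w)+\sigma(v)$. Hence $\sigma(v)\in\Sigma$.

Let $z$ be a point of period $l$, and put $S(z)=\sum_{0\leq j<l}(\varphi(A^jz)-\varphi(r))$. Take $v^-\in W^u(r)\cap W^s(z)$ and $v^+\in W^u(z)\cap W^s(r)$. Join the orbit of $v^-$ up to time $nl$ to that of $v^+$ from time $-n'l$ on. The resulting homoclinic points satisfy
\[
\sigma(v_{n,n'})=\mathrm{const}+(n+n')S(z)+o(1)\qquad(n,n'\to\infty).
\]
Taking differences, we get $S(z)\in\Sigma$.

Suppose that $\Sigma=d\ZZ$. Then all periodic sums of $\varphi-\varphi(r)$ vanish modulo $d$. By Liv\v sic's theorem \cite{L}, there is a continuous $u:\TT^2\to\RR/d\ZZ$ with $\varphi-\varphi(r)=u\circ A-u$ modulo $d$. The left side is null-homotopic, so the class of $u$ in $H^1(\TT^2,\ZZ)$ is fixed by $A$. As $A$ is hyperbolic, this class is zero, and $u$ lifts to a real function $\tilde u$. The function $\varphi-\varphi(r)-\tilde u\circ A+\tilde u$ is continuous with values in $d\ZZ$, hence constant. But it equals $0$ at $r$ and $\alpha+\beta$ at $s$, a contradiction.
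\end{proof}

The next proposition says that passages near the lower boundary realize every translation of the coordinates $\xi^\pm$, at every large time.

\begin{proposition}\label{p:pass}
Let $x\in W^s(r)$, $x'\in W^u(s)$ and $c\in\RR$. For all large integers $t$ there are points $z_t\in W^u(x)$ with $A^tz_t\in W^s(x')$ such that $z_t\to x$ and $A^tz_t\to x'$ along these lines, and
\[
\phi^t_{z_t}\longrightarrow(\xi^-_{x'})^{-1}\circ(\xi^+_x+c)
\]
in the $C^1$ topology on compact subsets of $(0,1)$.
\end{proposition}

\begin{proof}
Fix $w\in W^u(r)\cap W^s(s)$. For large $n,n'$, the points $A^nx$ and $A^{-n'}x'$ are close to $r$ and $s$. The unstable segment from $r$ to $w$ and the stable segment from $w$ to $s$ then continue to segments meeting at a point $w'\in W^u(A^nx)\cap W^s(A^{-n'}x')$ near $w$. Put $z=A^{-n}w'$. Four applications of \eqref{e:hol} give
\begin{equation}\label{e:pass}
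\phi^{n+n'}_z=h^s_{x',A^{n'}w'}\circ h^u_{s,x'}\circ\big(\phi_s^{n'}\circ H_{n,n'}\circ\phi_r^n\big)\circ h^s_{x,r}\circ h^u_{z,x},
\end{equation}
where
\[
H_{n,n'}=h^u_{A^{-n'}x',s}\circ h^s_{w',A^{-n'}x'}\circ h^u_{A^nx,w'}\circ h^s_{r,A^nx}.
\]
Let $n,n'\to\infty$. Then $z\to x$ and $A^{n'}w'\to x'$ along the leaves. By Lemma~\ref{l:hol}, the first and last factors of \eqref{e:pass} tend to the identity in $C^1$, and $H_{n,n'}\to h^s_{w,s}\circ h^u_{r,w}$ in $C^1$.

In the coordinates $\Phi_r$ and $\Phi_s$, the bracket in \eqref{e:pass} is
\[
v\longmapsto e^{n'\beta}\,\big(\Phi_s\circ H_{n,n'}\circ\Phi_r^{-1}\big)(e^{-n\alpha}v).
\]
This map fixes $0$, and its derivative is $e^{\tau(w)+n'\beta-n\alpha}(1+o(1))$, uniformly for bounded $v$.

Given $\eps>0$, Lemma~\ref{l:tau} provides finitely many $w$ whose values $\tau(w)$ are $\eps$-dense modulo $\alpha+\beta$. For each $t$, choose one of them and an integer $n$ with
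\[
|\tau(w)+t\beta-n(\alpha+\beta)-c|\leq\eps,
\]
and put $n'=t-n$. Then $n/t\to\beta/(\alpha+\beta)$, so $n,n'\to\infty$. Letting $\eps$ tend to $0$ slowly enough with $t$, we make the bracket converge to $v\mapsto e^cv$. This is the assertion.
\end{proof}

Write $J^t(x,\theta)=(\phi^t_x)'(\theta)$. Let $X=(x,\theta)$ and $X'=(x',\theta')$ be points of $D$ with $x\in W^s(r)$ and $x'\in W^u(s)$. Apply the proposition with $c=\xi^-_{x'}(\theta')-\xi^+_x(\theta)$, and let $X_t$ be the point of $W^{uu}(X)$ over $z_t$. Then
\begin{equation}\label{e:conn}
X_t\to X\text{ in }W^{uu}(X),\qquad F^t(X_t)\to X',\qquad J^t(X_t)\to\frac{(\xi^+_x)'(\theta)}{(\xi^-_{x'})'(\theta')}.
\end{equation}
Likewise, the point $X_t'$ of $W^{ss}(X')$ over $A^tz_t$ tends to $X'$ in that leaf, and $F^{-t}(X'_t)\to X$.

\begin{proof}[Proof of Theorem~\ref{t:mix}]
The lines $W^s(r)$ and $W^u(s)$ are dense. So, given nonempty open sets $U$ and $V$, we can take $X\in U$ and $X'\in V$ as above. By \eqref{e:conn}, $F^t(U)\cap V\neq\varnothing$ for all large $t$.
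\end{proof}

Every strong unstable arc in $D$ contains a point over $W^s(r)$, and every strong stable arc contains a point over $W^u(s)$. Using finitely many target points, we obtain in the same way:

\begin{lemma}\label{l:dense}
For $X\in D$ and $\eps>0$, the sets $F^t(W^{uu}_1(X))$ and $F^{-t}(W^{ss}_1(X))$ are $\eps$-dense in $D$ for all large $t$.
\end{lemma}

\subsection{Attracting boundaries force a blender}

\begin{proposition}\label{p:blender}
Assume also {\rm(K4)}. There is an open ball $B$ with $\overline B\subset D$ and the following property. For each $X\in\overline B$ there are $t\geq1$ and $Y\in B$ such that the arc $F^{-t}\big(\overline{W^{uu}_1(Y)}\big)$ lies in $W^{uu}_1(X)$ and $J^t>3$ on it.
\end{proposition}

\begin{proof}
We first show that $(\xi^+_x)'(\theta)/(\xi^-_x)'(\theta)$ is unbounded for $x\in W^s(r)\cap W^u(s)$ and $\theta\in(0,1)$.

By (K4) and the ergodic theorem, there is a point $x_*$ at which the forward averages of $\log\phi'_x(0)$ and $\log\phi'_x(1)$ have negative limits. This property is constant on stable lines, so we may take $x_*\in W^u(s)$. For a small $\eps>0$ we then have $\phi^n_{x_*}(\eps)\to0$ and $\phi^n_{x_*}(1-\eps)\to1$. Choose $y_n\in W^u(A^nx_*)\cap W^s_1(r)$ at bounded leaf distance from $A^nx_*$, and put
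\[
x_n=A^{-n}y_n\in W^s(r)\cap W^u(s),\qquad I_n=h^u_{x_*,x_n}([\eps,1-\eps]).
\]
The interval $\xi^-_{x_n}(I_n)=\xi^-_{x_*}([\eps,1-\eps])$ does not depend on $n$. On the other hand, \eqref{e:hol} gives
\[
\xi^+_{x_n}(I_n)=n\alpha+\log\Phi_r\circ h^s_{y_n,r}\circ h^u_{A^nx_*,y_n}\circ\phi^n_{x_*}([\eps,1-\eps]).
\]
The two holonomies here are uniformly Lipschitz and fix $0$ and $1$. So the length of this interval tends to infinity, and the mean value theorem proves the claim.

By \eqref{e:hol} and Lemma~\ref{l:hol}, there is $M_*$, independent of $t$ and $Y$, which bounds the ratio of any two values of $J^t$ on $F^{-t}(\overline{W^{uu}_1(Y)})$. Choose $X'=(x',\theta')$ with $x'\in W^s(r)\cap W^u(s)$ and $(\xi^+_{x'})'(\theta')>3M_*(\xi^-_{x'})'(\theta')$. Let $B$ be a small ball around $X'$.

For $X\in\overline B$, the arc $W^{uu}_1(X)$ contains a point $(x,\theta)$ with $x$ close to $x'$ along $W^s(r)$ and $\theta$ close to $\theta'$. Thus $(\xi^+_x)'(\theta)>3M_*(\xi^-_{x'})'(\theta')$. Apply \eqref{e:conn} to $(x,\theta)$ and $X'$, and take $Y=F^t(X_t)$ with $t$ large.
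\end{proof}

\subsection{Robust transitivity and the dichotomy}

Let $K$ be a Kan example on $\TT^3$ that reverses the fibers. It exchanges $D$ with $\TT^2\times(-1,0)$, and $F=K^2$ is a Kan example on $\overline D$. We use a product metric with short fibers, so that one iterate of $K$ expands $E^u$ and contracts $E^s$. For $g$ near $K$ put $G=g^2$ and $J_G^t=\|DG^t|_{E^c}\|$. Strong leaves now refer to $g$.

\begin{proposition}\label{p:core}
For every compact $C\subset D$ there is a $C^1$-neighborhood $\cU$ of $K$ such that the following holds for $g\in\cU$. Let $U,V$ be open sets. Suppose that the forward $G$-orbit of a point of $U$ and the backward $G$-orbit of a point of $V$ both visit $C$ infinitely often. Then $G^n(U)\cap V\neq\varnothing$ for all large $n$.
\end{proposition}

\begin{proof}
The bundle $E^c$ and compact arcs of strong leaves depend continuously on the point and on the map. By compactness, Lemma~\ref{l:dense} and Proposition~\ref{p:blender} therefore give $T$ and $\cU$ such that for $g\in\cU$:
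\begin{itemize}
\item[(a)] if $X\in C$, then $G^t(W^{uu}_1(X))$ meets $B$ for some $0\leq t\leq T$;
\item[(b)] the conclusion of Proposition~\ref{p:blender} holds for $G$, with $t\leq T$;
\item[(c)] $G^t(\overline{W^{uu}_1(X)})\subset D$ for $X\in\overline B$ and $0\leq t\leq T$.
\end{itemize}
Iterating (b) gives nested compact arcs in $W^{uu}_1(X)$ for each $X\in\overline B$. Their common point $Z$ has its forward orbit in $D$ and satisfies
\[
J_G^n(G^iZ)\geq c\,3^{n/T}\qquad(i,n\geq0),
\]
where $c\in(0,1]$ does not depend on $X$ or $g$.

Shrinking $\cU$, choose $\delta>0$ such that $J^1_G$ varies by a factor less than $2^{1/T}$ on every $\delta$-ball. Let $\Sigma$ be any center arc around $Z$. Let $\rho_n\leq\delta$ be the largest radius of a center arc around $G^nZ$ contained in $G^n\Sigma$. Then
\[
\rho_{n+1}\geq\min\{\delta,\,2^{-1/T}J^1_G(G^nZ)\rho_n\}.
\]
Hence $\rho_n\geq\min\{c\delta,\,c(3/2)^{n/T}\rho_0\}$, which equals $c\delta$ for large $n$.

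By transversality there is $\delta'>0$, uniform in $g$, with this property: if $\Sigma'$ is the center arc of radius $c\delta$ around $Y$ and $d(Y,Y')<\delta'$, then $W^{ss}_1(Y')$ meets $W^{uu}_1(\Sigma')$. Using Lemma~\ref{l:dense} and compactness again, shrink $\cU$ so that
\begin{itemize}
\item[(d)] if $Y\in C$, then $G^{-t}(W^{ss}_1(Y))$ is $\delta'/2$-dense in $D$ for some $t\geq0$.
\end{itemize}

Some forward iterate of $U$ contains $W^{uu}_2(X)$ with $X\in C$. By (a), a later iterate contains a point $Z$ as above, and hence a neighborhood of $Z$. So for every large $n$, the set $G^n(U)$ contains $W^{uu}_1(\Sigma')$ for a center arc $\Sigma'$ of radius $c\delta$ centered in $D$. Similarly, some backward iterate of $V$ contains $W^{ss}_2(Y)$ with $Y\in C$. By (d), there is $j$ such that $G^{-j}(V)$ contains $W^{ss}_1(Y')$ for all $Y'$ in a set that is $\delta'/2$-dense in $D$. Thus $G^n(U)$ meets $G^{-j}(V)$ for all large $n$.
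\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:all}]
Item 3 implies item 2. If $K$ preserves the orientation of the fibers, then $D$ is invariant, so item 2 implies item 1. Assume item 1. By Theorem~\ref{t:mix}, $K$ has period two.

Choose small open collars $V_0\supset T_0$ and $V_1\supset T_1$ such that $\overline{V_0}\cup K(\overline{V_0})\cup K^{-1}(\overline{V_0})$ is disjoint from $\overline{V_1}$. Let $C_0=\TT^3\setminus(V_0\cup V_1)$. Since $K$ exchanges the two halves of $\TT^3$, there is a compact $C\subset D$ such that, for $g$ near $K$,
\begin{equation}\label{e:swap}
X\in C_0\quad\Longrightarrow\quad X\in\inte C\ \text{ or }\ g(X)\in\inte C.
\end{equation}
Take $\cU$ so small that \eqref{e:swap}, Lemma~\ref{l:cgs} and Proposition~\ref{p:core} hold, and that no $g\in\cU$ sends a point of one collar into the other.

\emph{Transitivity.} The points whose forward orbit accumulates on $R_0$ form a $G_\delta$ set. It is dense, because it contains $W^s(R_0)$. The same holds for $S_1$. So a generic forward orbit travels infinitely often between $V_0$ and $V_1$. It therefore visits $C_0$, and by \eqref{e:swap} also $C$, infinitely often. Using $W^u(R_1)$ and $W^u(S_0)$, we get the same for generic backward orbits. Hence, given nonempty open $U$ and $V$, Proposition~\ref{p:core} applies to some $U'\in\{U,g(U)\}$ and some $V'\in\{V,g(V)\}$. So every $g\in\cU$ is transitive.

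\emph{Mixing.} Suppose that $W^{uu}(R_0)$ or $W^{uu}(S_1)$ meets $\inte C$. This is a $C^1$-open condition on $g$. The stable manifolds of both points are dense. By the inclination lemma, all large $G$-iterates of any nonempty open set meet $\inte C$. By Baire's theorem, a generic forward $G$-orbit visits $C$ infinitely often. So Proposition~\ref{p:core} applies to both pairs $(U,V')$ and $(g(U),V')$, and $g$ is topologically mixing.

\emph{The dichotomy.} Let $g\in\cU$ be $C^{1+}$. By Lemma~\ref{l:cgs} and Proposition~\ref{p:mc}, the support of each physical measure contains $R_0$ or $S_1$. So there are one or two physical measures. If there are two, their basins are intermingled by Lemma~\ref{l:inter}.

Suppose that $g$ is not robustly mixing. Then the invariant leaves $W^{uu}(R_0)$ and $W^{uu}(S_1)$ miss $\inte C$, and by \eqref{e:swap} they miss $C_0$. Being connected, they lie in $V_0$ and $V_1$ respectively. Their closures are disjoint compact invariant $u$-saturated sets, so $g$ has two physical measures.
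\end{proof}

\section{Construction of the examples}\label{s:con}

We treat two cases together.
\begin{itemize}
\item Case I (Theorem~\ref{t:many}): $k\geq2$, $L$ is a point and $\psi=\id$.
\item Case II (Theorem~\ref{t:univ}): $k=1$, and $L$ and $\psi$ are given.
\end{itemize}
The fiber is $N=(\RR/km\ZZ)\times L$, with points $y=(\theta,z)$. Let $\|\theta\|$ be the distance from $\theta$ to $\ZZ$, and put
\[
Z=\{\|\theta\|=0\},\qquad Z'=\{\|\theta\|=\tfrac12\},\qquad N_j=(j,j+1)\times L\quad(j\in\ZZ/km\ZZ).
\]
Fix $z_0\in L$ and let $y_j=(j+\frac12,z_0)$. Give $N$ the product of the standard metric on the circle and a metric on $L$ that is flat near $z_0$.

\subsection{The fiber maps}

Consider the increasing circle diffeomorphisms $\gamma(\theta)=\theta+k+e(\theta)$, where $e$ is smooth, $1$-periodic and zero on $\ZZ$. They form a convex set. A diffeomorphism of $N$ is \emph{admissible} if it has the form $\iota\circ(\gamma\times\psi)$, where $\iota$ is joined to the identity by a smooth isotopy supported in a compact subset of $N\setminus Z$. An admissible map sends $N_j$ onto $N_{j+k}$.

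Let $\mathcal X_t$ be the flow of $-\sin(2\pi\theta)\,\partial_\theta$, and set
\[
h_p=(k+\mathcal X_T)\times\psi,\qquad h_q=(k+\mathcal X_{-T})\times\psi,\qquad h_*=\big(\theta+k+\tfrac1{10}\sin^2\pi\theta\big)\times\psi.
\]
Note that $h_*(Z')\cap Z'=\varnothing$. Take $T$ large, and then $\eps\in(0,\frac1{10})$ small, so that
\begin{equation}\label{e:det}
|\det Dh_p|<\tfrac12\quad\text{and}\quad|\det Dh_q|>2\qquad\text{on }\{\|\theta\|\leq3\eps\}.
\end{equation}
Put $C=\{\|\theta\|\geq\eps\}$ and $C_j=C\cap N_j$.

Choose an admissible $h_o$ such that $h_o(y_j)=y_{j+k}$ and $Dh_o(y_j)$ expands all vectors by a factor greater than $2$, for every $j$. In Case I we take $h_o=h_p$. In Case II we compose $h_p$ with an isotopy moving each $h_p(y_j)$ to $y_{j+k}$, and then with local dilations. Write $O_j(t)$ for the open ball $B(y_j,t)$. Multiply the metric by a large constant, so that $O_j(10)$ is a Euclidean ball in $C_j$ on which $h_o$ expands by more than $2$.

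For each $y\in C_j$ there are admissible maps $h$ and $h'$ with $h(y)=y_{j+k}$ and $h'(y_{j-k})=y$, because the sets $N_j$ are connected. If $y\in\overline{O_j(1)}$, we can take $h=h_o\circ\iota$, where $\iota$ is supported in $O_j(10)$ and is the translation by $y_j-y$ on $\overline{O_j(3)}$.

By compactness we obtain a finite family $(h_i)_{i\in I}$ of admissible maps, with distinct indices $o,p,q,*\in I$, and a number $\rho\in(0,\frac1{100})$, such that for all $j$ and all $y\in C_j$:
\begin{itemize}
\item[(H1)] there is $i\neq o$ with $h_i(B(y,\rho))\subset O_{j+k}(\frac1{100})$; if $y\in O_j(1)$, then this $h_i$ also expands by more than $2$ on $\overline{O_j(3)}$;
\item[(H2)] there is $i\neq o$ with $h_i(O_{j-k}(1))\supset B(y,\rho)$.
\end{itemize}

\subsection{The skew product}

Let $\TT^2=\RR^2/\ell\ZZ^2$ with $\ell$ a large integer. Besides the standard coordinates $(x_1,x_2)$, we use orthonormal coordinates $(x_u,x_s)$ along the eigenlines of $A_0=\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$. Identify $I$ with a set of integer points at mutual distance at least $100$. Let $B_i(t)$ be the square $|x_u|,|x_s|\leq t$ centered at $i$.

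We define a smooth family of admissible maps $\phi_x=\iota_x\circ(\gamma_x\times\psi)$. On $B_i(10)$ put $\phi_x=h_i$. Outside $\bigcup_iB_i(20)$ put $\iota_x=\id$ and
\[
\gamma_x(\theta)=\theta+k+\tfrac1{4\pi}\big[\sin2\pi(\theta+x_1/\ell)-\sin(2\pi x_1/\ell)\big].
\]
In between, interpolate with a fixed bump function, using convex combinations for $\gamma$ and the isotopies for $\iota$. Then $\phi_x=\gamma_x\times\psi$ on a neighborhood of $Z$ that does not depend on $x$.

Let $A$ be a power of $A_0$ that fixes every point of $I$, and let $\lambda>1$ be its expanding eigenvalue. On $M=\TT^2\times N$ define
\[
f_0(x,y)=(Ax,\phi_x(y)).
\]
In Case II the construction ends here, and we put $f=f_1=f_0$.

\subsection{Opening holes}

In Case I, the map $f_0$ permutes the tori $T_j=\TT^2\times\{j\}$. We call $j$ \emph{porous} if $k$ does not divide $j$. Following \cite{BP}, we make a hole in each porous torus and then push points through it.

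Let $\chi(\theta)\in[0,1]$ be smooth, equal to $1$ near the porous integers, and supported within distance $\eps/2$ of them. Let $\zeta:\RR\to[0,1]$ be smooth, equal to $1$ on $[-1,1]$, and supported in $[-2,2]$. Let $\sigma$ be a smooth diffeomorphism of $\RR$ with $0<\sigma'\leq1$, such that $\sigma(t)=t/\lambda$ for $|t|\geq1$ and $\sigma(t)=t$ on a small interval $[-\delta,\delta]$. In coordinates centered at $o$, define on $B_o(10)\times N$
\[
f_1(x_u,x_s,\theta)=\Big(\lambda x_u,\ \frac{x_s}\lambda+\zeta(x_u)\chi(\theta)\Big(\sigma(x_s)-\frac{x_s}\lambda\Big),\ h_p(\theta)\Big),
\]
and put $f_1=f_0$ elsewhere. This is a diffeomorphism, since it is $f_0$ preceded by a compactly supported increasing change of $x_s$. Let $Q=\{|x_u|<1,\ |x_s|<\delta\}$. For porous $j$,
\begin{equation}\label{e:hole}
f_1(x_u,x_s,j)=(\lambda x_u,x_s,j+k)\qquad\text{on }Q\times\{j\}.
\end{equation}

For large $\lambda$ there are points $a^\pm\in Q$ with $x_s=0$ and $\frac12<\pm x_u<\frac34$ such that $Aa^\pm\in W^s_1(q)$. Let $b$ be a smooth function supported in $Q\cap\{|x_u|>\frac14\}$ with $b(a^\pm)=\pm1$. Let $\mathcal Y_t$ be the flow of $b(x)\chi(\theta)\,\partial_\theta$. The example is
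\[
f=f_1\circ\mathcal Y_t,\qquad t>0\text{ small}.
\]

\subsection{Choice of the constants}

In both cases let $E^{cs}=\ker dx_u$, and decompose vectors orthogonally as $v=v_u+v_{cs}$. Since $|\sigma(t)-t/\lambda|\leq2/\lambda$, there is $M_0\geq1$, independent of $\ell$ and $\lambda$, such that
\[
|(Df_1v)_{cs}|\leq M_0|v|,\qquad\|D\phi_x^{\pm1}\|\leq M_0,\qquad\gamma_x'\leq M_0.
\]
By strict concavity, $\int_0^1(1+\frac12\cos2\pi t+\eps_0)^{1/2}dt<1$ for some $\eps_0>0$. Let $b_0:\TT^2\to[0,1]$ be continuous, equal to $1$ on $\bigcup B_i(20)$, and supported in $\bigcup B_i(30)$. Define a weight on $M$ by
\[
w(x,\theta)=\big(1+\tfrac12\cos2\pi(\theta+x_1/\ell)+\eps_0\big)^{1/2}+M_0\,b_0(x).
\]
The remaining constants are chosen in the following order.
\begin{enumerate}
\item Take $\ell$ so large that the mean of $w(\cdot,\theta)$, which does not depend on $\theta$, is less than some $\kappa_0<1$. Require also that $\|\partial_x\phi_x\|<\eps_0/2$ outside $\bigcup B_i(20)$.
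\item Take $R\geq10$ such that every stable or unstable segment of length $R$ is $\frac1{100}$-dense in $\TT^2$. Require also that every $w(\cdot,\theta)$ has average less than $\kappa_0$ on every unstable segment of length at least $R$. This is possible by unique ergodicity of the linear flow.
\item A \emph{$u$-curve} is a $C^1$ arc tangent to the cone $|v_{cs}|\leq\eta|v_u|$. Its length and radius are measured by $x_u$. Take $\eta<\rho/(100R)$ so small that $w$ has average less than $\kappa_0$ on every $u$-curve with length in $[R,2R]$. We define \emph{$s$-curves} in the same way, using the direction of $x_s$.
\item Take $\lambda$ large in terms of everything above.
\item Take a small $C^1$-neighborhood $\cU_1$ of $f_1$. It will be shrunk finitely many times, independently of $t$. Finally take $t$ so small that $f\in\cU_1$.
\end{enumerate}

\section{Proof of Theorems~\ref{t:many} and~\ref{t:univ}}\label{s:pf}

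The choices above give the following properties.
\begin{itemize}
\item[(P1)] The lift of $f_1$ to $\RR^2\times N$ multiplies $x_u$ by $\lambda$, and $|\det Df_1|_{E^{cs}}|<1$. Indeed, this determinant is less than $\frac12$ on the support of the modification by \eqref{e:det}, and it is $O(1/\lambda)$ elsewhere.
\item[(P2)] Every $g\in\cU_1$ maps $u$-curves to $u$-curves and stretches them by factors in $[\lambda-1,\lambda+1]$. It is partially hyperbolic, and its strong unstable arcs are $u$-curves.
\item[(P3)] $f_1=A\times h_i$ on $B_i(10)\times N$ for $i\neq o$, and on $B_o(10)\times C$ for $i=o$.
\item[(P4)] A $u$-curve of radius $R$ centered at $(x,y)$ lies in $\TT^2\times B(y,\rho)$. The projection of its middle half is $\frac2{100}$-dense in $\TT^2$.
\item[(P5)] $\gamma_x'(\theta)<w(x,\theta)^2$ everywhere. In Case I, also $\|Df_1|_{E^{cs}}\|<w^2$.
\end{itemize}
The points $P_j=(o,y_j)$ are hyperbolic periodic points of $f_1$ with one-dimensional stable manifolds. For $g\in\cU_1$ we denote their continuations by $P_j$ as well. Thus $g(P_j)=P_{j+k}$, and $W^s(P_j)$ and $W^u(P_j)$ are invariant under $g^m$.

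\subsection{Robust transitivity}

Throughout this subsection $g\in\cU_1$.

\begin{lemma}\label{l:escape}
Every nonempty open set $U$ contains a point whose forward orbit visits $\TT^2\times C$ infinitely often. It also contains a point whose backward orbit converges to $N_{p,g}$ and visits $\TT^2\times C$ infinitely often.
\end{lemma}

\begin{proof}
By \eqref{e:det}, the Jacobian of $g$ on $N_{q,g}$ exceeds $\frac32$ where $\|\theta\|\leq2\eps$. So the points of $N_{q,g}$ whose forward orbit stays in this region form a null set. Hence almost every forward orbit in $N_{q,g}$ leaves the region infinitely often.

By (P2) and (P4), some forward iterate of $U$ meets $W^s_{loc}(N_{q,g})$. By Lemma~\ref{l:hps}, the intersection projects onto an open subset of $N_{q,g}$. So it contains a point asymptotic to one of the orbits just described. This proves the first assertion. The second follows in the same way from $|\det Dh_p|<\frac12$, once we know that some $g^{-n}(U)$ meets $W^u_{loc}(N_{p,g})$.

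To prove this, lift $g$ to a map $\tilde g$ of $\RR^2\times N$ close to the lift of $f_1$. In a lift of $U$ take a small disc $\Delta$ of codimension one on which $x_u$ is constant. Put $\Delta_n=\tilde g^{-n}(\Delta)$. Since $|x_u\circ\tilde g^{-1}-x_u/\lambda|<\frac1{100}$, the oscillation of $x_u$ on $\Delta_n$ is less than $\frac1{10}$. By domination, all $\Delta_n$ are tangent to a narrow cone around $E^{cs}$. By (P1), their volume tends to infinity.

The projection $(x_s,y)$ is injective on $\Delta_n$. Otherwise two points of $\Delta_n$ would be joined by a segment in the direction of $x_u$. Its image under $\tilde g^n$ would be a $u$-curve with both ends in $\Delta$, which is impossible because $x_u$ is strictly monotone on $u$-curves.

Hence the volume of the projection of $\Delta_n$ tends to infinity. As $N$ is compact, the length of the interval $x_s(\Delta_n)$ tends to infinity. When it exceeds $R+4$, a path in $\Delta_n$ crosses a lift of $B_p(1)\times N$ from one side $x_s=-1$ to the other side $x_s=1$, within $|x_u|<\frac12$. By Lemma~\ref{l:hps}, this path meets the lift of $W^u_{loc}(N_{p,g})$.
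\end{proof}

\begin{lemma}\label{l:ws}
A $u$-curve $\Gamma_0$ of radius $R$ centered in $\TT^2\times C_j$ meets $\overline{W^s(P_j)}$.
\end{lemma}

\begin{proof}
For each $i\neq o$ choose $v_i\in W^u_{1/100}(i)$ with $Av_i\in W^s_{1/2}(o)$. The segment
\[
\Sigma_{i,l}=W^s_2(v_i)\times\{h_i^{-1}(y_{l+k})\}
\]
is mapped by $f_1$ into $W^s_1(o)\times\{y_{l+k}\}$. So it lies in the stable manifold of $P_l$ for $f_1$. There are finitely many such segments. Hence, for $g\in\cU_1$, the manifold $W^s(P_l)$ contains a curve $C^1$-close to $\Sigma_{i,l}$.

Suppose that $\Gamma_n$ is a $u$-curve of radius $R$ whose center has fiber coordinate $y^n\in C_{j+nk}$. Let $i_n$ be the index that (H1) gives for $y^n$. By (P4), $\Gamma_n$ has a closed subarc $\Gamma_n'$ of radius $\frac1{100}$ in $B(i_n,\frac4{100})\times B(y^n,\rho)$. Its image lies in $\TT^2\times O_{j+(n+1)k}(\frac2{100})$ and contains a $u$-curve $\Gamma_{n+1}$ of radius $R$. By induction we get $X\in\Gamma_0$ with $g^nX\in\Gamma_n'$ for all $n$.

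For $n\geq1$, the map $h_{i_n}$ expands by more than $2$ on $\overline{O_{j+nk}(3)}$. So on the unit ball around $g^nX$, the derivative $Dg$ preserves the cone of width $\eta$ around $\ker dx_s$ and expands its vectors by at least $\frac32$. Let $U$ be any neighborhood of $X$. Take in $g(U)$ a small disc of codimension one through $gX$, tangent to this cone. Iterating it and truncating at radius $1$, we find that for large $n$ the set $g^n(U)$ contains such a disc of radius $1$ centered at $g^nX$.

By (H1) and the expansion, $h_{i_n}^{-1}(y_{j+(n+1)k})$ is within $\frac1{100}$ of $y^n$. So the center of $\Sigma_{i_n,j+nk}$ is within $\frac1{10}$ of $g^nX$. Therefore the disc meets $W^s(P_{j+nk})$, and $U$ meets $W^s(P_j)$.
\end{proof}

\begin{proposition}\label{p:dense}
The sets $\bigcup_jW^s(P_j)$ and $\bigcup_jW^u(P_j)$ are dense in $M$. If $W^u(P_j)$ meets $\TT^2\times\inte C_l$, then $W^s(P_j)\subset\overline{W^s(P_l)}$.
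\end{proposition}

\begin{proof}
Let $U$ be a nonempty open set. By Lemma~\ref{l:escape} and (P2), some iterate of $U$ contains a $u$-curve of radius $R$ centered in $\TT^2\times C$. By Lemma~\ref{l:ws}, $U$ meets some $W^s(P_j)$.

For $f_1$, the manifold $W^u(P_{j-k})$ contains $W^u_\lambda(o)\times\overline{O_{j-k}(1)}$, which passes over every $B_i(1)$. Apply $f_1$ once more. For each $i\neq o$ we find in $W^u(P_j)$ a piece $J\times h_i(\overline{O_{j-k}(1)})$, where $J$ is an unstable segment of radius $2$ centered within $\frac1{100}$ of $p$. By (H2) and the choice of $\eta$, every $s$-curve of radius $1$ centered in $B_p(\frac1{10})\times C_j$ crosses one of these finitely many pieces, uniformly far from its boundary. So such curves also meet $W^u(P_j)$ for $g\in\cU_1$.

Take the second point of Lemma~\ref{l:escape}, and a short $s$-curve through a late backward iterate of it. Over $B_p(10)$, the map $g$ is close to $A\times h_p$. So the backward iterates of this curve, truncated at radius $1$, are $s$-curves whose radius eventually equals $1$. Infinitely many of them are centered in $B_p(\frac1{10})\times C$. Hence $U$ meets some $W^u(P_j)$.

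For the last assertion, let $U$ meet $W^s(P_j)$. Take an open $U'$ with $\overline{U'}\subset U$ that also meets it. By the inclination lemma, $g^{mn}(U')$ meets $\TT^2\times C_l$ for all large $n$. Then $g^{mn}(U)$ contains a $u$-curve of radius $R$ centered there. By Lemma~\ref{l:ws}, $U$ meets $W^s(P_l)$.
\end{proof}

\begin{proposition}\label{p:rt}
In both cases, $f$ is $C^1$-robustly transitive and has period $m$.
\end{proposition}

\begin{proof}
Let $j$ be porous, so that we are in Case I. Take $\theta<j$ so close to $j$ that $\mathcal Y_t$ moves $X=(a^+,\theta)$ into $\TT^2\times N_j$. On $\{x_s=0,\ |x_u|\leq\frac14\}\times N$ we have $f=A\times h_p$. Hence $X\in W^u(P_{j-1})$. On the other hand $f(X)\in W^s_1(q)\times N_{j+k}$, so $f^{mn}(X)\to(q,y_j)$. Thus $W^u(P_{j-1})$ meets $\TT^2\times\inte C_j$. Using $a^-$, we see that $W^u(P_j)$ meets $\TT^2\times\inte C_{j-1}$.

These conditions persist on a neighborhood $\cU\subset\cU_1$ of $f$. For $g\in\cU$, Proposition~\ref{p:dense} gives $\overline{W^s(P_{j-1})}=\overline{W^s(P_j)}$ for all porous $j$. So $\overline{W^s(P_j)}$ is the same for all $j$ in a block $\{ik,\dots,ik+k-1\}$. This is trivially true in Case II. Every orbit of a point $P_l$ has one point in each block. Hence the stable manifold of each of these orbits is dense.

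Let $U,V$ be nonempty open sets. Then $V$ meets some $W^u(P_l)$, and an iterate of $U$ meets $W^s(P_l)$. By the inclination lemma, $g$ is transitive.

The map $f$ cyclically permutes the $m$ sets $D_i=\TT^2\times(ik,ik+k)\times L$. Let $U,V\subset D_i$. Then $U$ meets some $W^s(P_j)$ and $V$ meets some $W^u(P_l)$, and both $j$ and $l$ must lie in the $i$-th block. So $U$ itself meets $W^s(P_l)$. Hence $f^{mn}(U)\cap V\neq\varnothing$ for all large $n$.
\end{proof}

\subsection{Counting the physical measures}

\begin{lemma}\label{l:moment}
Let $\kappa=(1+\kappa_0)/2$. For $g\in\cU_1$ and every $u$-curve $\Gamma$ of length $|\Gamma|\in[R,2R]$,
\[
\int_\Gamma\prod_{i=0}^{n-1}w\circ g^i\,dx_u\leq\kappa^n|\Gamma|\qquad(n\geq0).
\]
\end{lemma}

\begin{proof}
We use induction on $n$. Cut $\Gamma$ into arcs $\Gamma_a$ whose images have lengths in $[R,2R]$. By (P2) and the inductive hypothesis for the curves $g(\Gamma_a)$, the integral for $n+1$ is at most
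\[
\frac{\lambda+1}{\lambda-1}\,\kappa^n\sum_a|\Gamma_a|\max_{\Gamma_a}w.
\]
The arcs $\Gamma_a$ have length $O(R/\lambda)$, and $w$ does not depend on $\lambda$. So the sum is at most $(\kappa_0+o(1))|\Gamma|$ as $\lambda\to\infty$. For our large $\lambda$, the whole expression is at most $\kappa^{n+1}|\Gamma|$.
\end{proof}

\begin{lemma}\label{l:leaf}
Every strong unstable leaf of $f_1$ has an iterate that crosses $W^s_1(p)\times(N\setminus Z')$. The forward orbit of the crossing point converges to $\{p\}\times Z$.
\end{lemma}

\begin{proof}
By (P4), the leaf contains a point $X\in W^s_1(p)\times N$. Suppose that its fiber coordinate is in $Z'$. Then its forward orbit accumulates at some $Y=(p,y)$ with $y\in Z'$. The leaf of $Y$ contains $W^u_\lambda(p)\times\{y\}$, which passes over $B_*(1)$. So the leaf of $f_1(Y)$ contains an unstable segment of length $\lambda$ at the constant height $h_*(y)\notin Z'$. This segment crosses $W^s_1(p)\times(N\setminus Z')$ transversally. By continuity, so does the leaf of some iterate of $X$. The last assertion follows from the definition of $h_p$.
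\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:many}]
We are in Case I. Item 1 is Proposition~\ref{p:rt}. Let $g\in\cU$ be $C^{1+}$. By (P5) and continuity of the splitting, the norm of $Dg$ on its center-stable bundle is less than $w^2$. By Lemma~\ref{l:moment} and the Borel--Cantelli lemma, the upper center-stable exponent is at most $2\log\kappa<0$ almost everywhere on each strong unstable leaf. So $g$ is mostly contracting. Proposition~\ref{p:mc} and Lemma~\ref{l:inter} now give all the assertions except those on the number of physical measures.

The points $(p,j)$, with $j\in\ZZ/km\ZZ$, form $k$ hyperbolic periodic orbits of $f_1$ with two-dimensional stable manifolds. By Lemma~\ref{l:leaf}, every strong unstable leaf of $f_1$ crosses one of these manifolds. By compactness this persists on $\cU_1$. So the support of each physical measure of $g$ contains the continuation of one of the $k$ orbits. The supports are disjoint, so there are at most $k$ physical measures.

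It remains to find $k$ of them for $f$. The union of the tori $T_j$ is an $f_1$-invariant surface transverse to $E^{cs}$, so it is $u$-saturated for $f_1$. Let
\[
H=\bigcup_{j\text{ porous}}\ \bigcup_{n\geq0}f_1^n(Q\times\{j\}).
\]
By \eqref{e:hole}, backward orbits starting in a rectangle $Q\times\{j\}$ stay in these rectangles and approach $x_u=0$. The segments $x_s=\mathrm{const}$ in them are therefore strong unstable arcs. It follows that $H$ is invariant, $u$-saturated and open in $\bigcup T_j$, and that it contains no point $(p,j)$. Hence
\[
\Lambda_a=\bigcup_{j\equiv a\ (\mathrm{mod}\ k)}T_j\setminus H,\qquad a=0,\dots,k-1,
\]
are disjoint nonempty compact sets, invariant and $u$-saturated for $f_1$. They miss the support of $\mathcal Y_t$, so $f=f_1$ near them. Thus they are invariant and $u$-saturated for $f$. By Proposition~\ref{p:mc}, each of them carries a physical measure.
\end{proof}

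\subsection{Prescribing the typical orbits}

\begin{proof}[Proof of Theorem~\ref{t:univ}]
We are in Case II, where $f$ is a skew product. Robust transitivity and the period are given by Proposition~\ref{p:rt}. Write $f^n(x,\theta,z)=(A^nx,\theta_n,z_n)$.

\emph{Points attracted to $\TT^2\times Z$.} By (P5), there is $\eps_1>0$ such that $\phi_x=\gamma_x\times\psi$ and $\gamma_x'(\theta)\leq w(x,0)^2$ whenever $\|\theta\|\leq\eps_1$. Put $M_1=2/(1-\kappa)$, $\eps_2=\eps_1/M_1^2$ and
\[
\mathcal G=\Big\{x\in\TT^2:\ \sum_{n\geq0}\prod_{i=0}^{n-1}w(A^ix,0)\leq M_1\Big\}.
\]
Apply Lemma~\ref{l:moment} to horizontal unstable segments in $\TT^2\times Z$, and use Markov's inequality. This shows that $\mathcal G$ fills at least half of every unstable segment of length $R$. If $x\in\mathcal G$ and $\|\theta\|<\eps_2$, induction gives $\|\theta_n\|\leq\|\theta\|\prod_{i<n}w(A^ix,0)^2\leq\eps_1$. Therefore
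\begin{equation}\label{e:trap}
x\in\mathcal G,\ \|\theta\|<\eps_2\quad\Longrightarrow\quad\|\theta_n\|\to0\ \text{ and }\ z_n=\psi^n(z)\text{ for all }n\geq0.
\end{equation}

\emph{Item 1.} Let $\Omega$ be the invariant set where $\|\theta_n\|\to0$. The set $\TT^2\times Z$ is $u$-saturated. So Lemma~\ref{l:leaf} and compactness give $R_1$ and $n_1$ with the following property: for each $X$ there is $n\leq n_1$ such that $f^n(W^{uu}_{R_1}(X))$ contains an arc of length $R$ in $\{\|\theta\|<\eps_2\}$. This arc projects onto an unstable segment. By \eqref{e:trap}, $\Omega$ fills a proportion at least $\lambda^{-n_1}R/(4R_1)$ of every arc $W^{uu}_{R_1}(X)$.

Since $f$ multiplies $x_u$ exactly by $\lambda$, the same bound holds for all arcs of radius $\lambda^{-n}R_1$. So the complement of $\Omega$ has no density point in any leaf. By absolute continuity, $\Omega$ has full volume. On $\Omega$ the sequence $\psi^{-n}(z_n)$ is eventually constant. Call its limit $\Pi$, and extend $\Pi$ by a constant outside $\Omega$. Then item 1 holds, and $\Pi\circ f=\psi\circ\Pi$ on $\Omega$.

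\emph{Item 2.} The set $\Omega\cap\Pi^{-1}(E)$ lies in $\bigcup_nf^{-n}(\TT^3\times\psi^n(E))$. So it is null if $E$ is null.

Conversely, let $\leb(E)>0$. Say that a subset of $M$ \emph{carries} an open set $O\subset N$ if it contains $W\times O$, where $W\subset\TT^2$ is open and contains an unstable segment of length $2R$. Such a segment passes through every $B_i(1)$, and in Case II we have $f=A\times h_i$ on $B_i(10)\times N$ for all $i$. Hence, if a set carries $O$, then its image carries $h_i(O)$ for every $i\in I$.

By Proposition~\ref{p:dense}, an iterate of $U$ contains a product neighborhood of a point of some $W^s_1(o)\times\{y_j\}$. Iterating over $B_o(10)$, we see that a later iterate carries some $O_l(1)$. By (H2), the next iterate carries open sets that cover $C_{l+1}$, and in particular $\{l+\frac54\}\times L$. Now apply $h_p$ repeatedly. We obtain $n$ and $\theta_*$, with $\|\theta_*\|<\eps_2$, such that the open sets carried by $f^n(U)$ cover $\{\theta_*\}\times L$.

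Let $z_*$ be a density point of $\psi^n(E)$. Then $f^n(U)$ contains a product $W\times\Theta\times O'$, where $W$ is as above, $\Theta\subset\{\|\theta\|<\eps_2\}$ is an open interval, and $O'$ is a neighborhood of $z_*$. By Fubini's theorem, $W\cap\mathcal G$ has positive area. So
\[
(W\cap\mathcal G)\times\Theta\times(O'\cap\psi^n(E))
\]
has positive volume. By \eqref{e:trap}, its preimage under $f^n$ lies in $U\cap\Pi^{-1}(E)$.
\end{proof}

\begin{proof}[Proof of the Corollary]
Take $L=\RR/\ZZ$. Let $\psi$ be the time-one map of the smooth vector field
\[
e^{-1/\sin^2\pi z}\,\sin(\cot\pi z)\,\partial_z,
\]
extended by zero at $z=0$. It has infinitely many hyperbolic sinks $z^{(i)}$, and their basins $E_i$ cover all but countably many points. Let $f$ be the map constructed for $\psi$. Let $\mu_i$ be the normalized area on the union of the $m$ tori $\TT^2\times\{(j,z^{(i)})\}$.

The fiber coordinates of a point of $\Omega\cap\Pi^{-1}(E_i)$ are asymptotic to a periodic sequence $(j+n,z^{(i)})$. Almost every $x\in\TT^2$ equidistributes under $A^m$. So almost every point of $\Pi^{-1}(E_i)$ belongs to $B(\mu_i)$. By Theorem~\ref{t:univ}, these basins are intermingled and cover almost every point. The exponents of $\mu_i$ are $\pm\log\lambda$, $\log\psi'(z^{(i)})<0$, and the mean of $\log\gamma_x'(0)$. The last one is negative by (P5) and Jensen's inequality.

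Finally take $\psi=\id$. By item 1 of Theorem~\ref{t:univ}, a physical measure would project to a Dirac mass $\delta_z$ on $L$, and its basin would lie in $\Pi^{-1}(z)$ up to a null set. That set is null by item 2. So there is no physical measure.
\end{proof}

\end{document}
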